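\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}

\title[Point defects in Cosserat elasticity]
{Stable point defects and the loss of classical solvability in isotropic Cosserat elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

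\begin{document}

\begin{abstract}
In this paper, we study equilibria of the geometrically nonlinear isotropic Cosserat energy in dimension three, keeping all three curvature moduli $a_1,a_2,a_3$. Although $\pi_2(SO(3))=0$, we show that the Dirichlet problem can fail to have any classical solution. Suppose that $a_3>2a_2$, as for the dislocation energy $|\Curl R|^2$, and that the stretch moduli differ by a factor less than $8$. Then on small strictly star-shaped bodies there is an open set of smooth data for which no classical solution exists and every minimizer has a point defect of hedgehog type. These defects are stable in the class of stationary solutions. The threshold is sharp: if $a_3<2a_2$, minimizers have no hedgehog defects, and the hedgehog data on a small ball admit a classical solution.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of E.~and F.~Cosserat \cite{Cosserat}, the state of an elastic body $\Omega\subset\R^3$ consists of a deformation $\phi:\Omega\to\R^3$ and an independent microrotation $R:\Omega\to SO(3)$. The existence of energy minimizers for the geometrically nonlinear model goes back to Neff \cite{Neff}, see also \cite{NBO}. The study of their regularity was begun by Gastel \cite{Gastel}.

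For $a\in\R^3$ let $[a]$ be the matrix of $v\mapsto a\times v$. The \emph{wryness tensor} $\Gamma=\Gamma(R)$ is the matrix whose rows $\Gamma_j$ are defined by $R^t\partial_jR=[\Gamma_j]$. The general isotropic quadratic Cosserat energy (see \cite[Section 3]{GN}) is
\begin{equation}\label{Coss}
\mathrm{Coss}(\phi,R)=\int_\Omega\big(U(R^t\nabla\phi-I)+W(\Gamma)+\langle f,\phi\rangle+\langle M,R\rangle\big)\,dx.
\end{equation}
Here $f$ and $M$ are bounded loads, and the stretch and curvature energies are
\begin{align*}
U(Z)&=\mu_1|\dev\sym Z|^2+\mu_c|\skw Z|^2+\tfrac{\mu_2}3(\tr Z)^2,\\
W(\Gamma)&=a_1|\dev\sym\Gamma|^2+a_2|\skw\Gamma|^2+\tfrac{a_3}3(\tr\Gamma)^2,
\end{align*}
with $\dev Z=Z-\frac13(\tr Z)I$ and six positive moduli. Two curvature energies are in common use:
\begin{equation}\label{two}
|\nabla R|^2=2|\Gamma|^2,\qquad |\Curl R|^2=|\Gamma|^2+(\tr\Gamma)^2 .
\end{equation}
The first has $a_1=a_2=a_3=2$. The second, the energy of the dislocation density $R^t\Curl R=(\tr\Gamma)I-\Gamma$, has $a_1=a_2=1$ and $a_3=4$. The two are comparable \cite{NM}.

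\begin{definition}
A pair $(\phi,R)\in H^1(\Omega,\R^3\times SO(3))$ is a \emph{weak solution} of the Cosserat equation if the first variation of \eqref{Coss} vanishes along $(\phi+s\psi_1,R\exp[s\psi_2])$ for all $\psi_1\in H^1_0$ and $\psi_2\in H^1_0\cap L^\infty$. It is \emph{stationary} if the first variation also vanishes along $(\phi,R)\circ(\mathrm{id}+sX)$ for all $X\in C_0^\infty(\Omega,\R^3)$. It is \emph{classical} if it belongs to $C^1(\overline\Omega)$. A point is \emph{singular} if $(\phi,R)$ is not $C^1$ in any neighborhood of it.
\end{definition}

The known regularity theorems concern the curvature energy $|\nabla R|^p$. For $p=2$ and $\mu_1=\mu_c=\mu_2$, Gastel \cite{Gastel} proved that minimizers are regular in the interior. Li and Wang \cite{LW} extended this to stable stationary solutions, and proved partial regularity for stationary ones. They asked what remains true for unequal stretch moduli, when their monotonicity formula is lost. The work of Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT} has recently excluded singularities of minimizing $p$-harmonic maps $B^3\to\Sp^3$ for all $p\ge2$. Krantz \cite{Krantz} has excluded them for stable stationary harmonic maps from $3$-manifolds to compact Lie groups. Singular weak solutions were constructed in \cite{Gastel,Huesken}, but for moduli at which every minimizer is regular.

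These results agree with topology. Since $\pi_2(SO(3))=0$, every smooth map $\Sp^2\to SO(3)$ extends smoothly to the ball, and a point defect of $R$ carries no charge. One might therefore expect regular equilibria to exist for all curvature moduli. We will show that they do not. The obstruction is the \emph{hedgehog}
$$H(x)=2\,\frac{x\otimes x}{|x|^2}-I,$$
the rotation field of Gastel's singular solution.

\begin{definition}\label{defect}
A point $x_0$ is a \emph{hedgehog defect} of $(\phi,R)$ if there are $Q\in SO(3)$ and $\beta,C>0$ such that $|R(x)-QH(x-x_0)|\le C|x-x_0|^\beta$ near $x_0$, and
$$\lim_{r\to0}\frac1r\int_{B_r(x_0)}\big(|\nabla\phi|^2+|\nabla(R-QH(\cdot-x_0))|^2\big)\,dx=0 .$$
\end{definition}

Our main theorem assumes that
\begin{equation}\label{moduli}
a_3>2a_2,\qquad \max\{\mu_1,\mu_c,\mu_2\}<8\min\{\mu_1,\mu_c,\mu_2\}.
\end{equation}
This covers the energy $|R^t\nabla\phi-I|^2+|\Curl R|^2$.

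\begin{theorem}\label{main}
Assume \eqref{moduli}. Let $\Omega$ be a bounded smooth domain, strictly star-shaped with respect to $0$. Let $0\in\Omega'\Subset\Omega$ and $K>0$. Then there are $\rho_0,\epsilon>0$ with the following property. Let $0<\rho\le\rho_0$, and consider on the body $\rho\Omega$ the boundary condition $(\phi,R)=(\phi_0,g)$, where $\phi_0$ is smooth on $\rho\overline\Omega$, $g:\rho\,\partial\Omega\to SO(3)$ is smooth, and
$$|\nabla\phi_0|+|f|+|M|\le K,\qquad \|g(\rho\,\cdot)-H\|_{H^1(\partial\Omega)}\le\epsilon .$$
Then:
\begin{enumerate}
\item[(a)] The Dirichlet problem has no classical solution.
\item[(b)] Every minimizer, and every stationary solution that is $C^1$ up to the boundary in a collar of $\rho\,\partial\Omega$, has exactly one singular point in $\rho\Omega'$. This point is a hedgehog defect.
\end{enumerate}
\end{theorem}

The condition on $\rho$ says that the body is small compared with the internal length of the material. The theorem rests on the following local stability property, which holds in bodies of any size.

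\begin{theorem}\label{stable}
Assume \eqref{moduli}. Let $(\phi_n,R_n)$ be stationary solutions with uniformly bounded loads, converging in $H^1(\Omega)$ to a pair that has a hedgehog defect at $x_0$. Then there is $r>0$ such that, for large $n$, $(\phi_n,R_n)$ has exactly one singular point in $B_r(x_0)$, and it is a hedgehog defect.
\end{theorem}

Boundary data alone can force any number of defects. For $|\nabla R|^2$, H\"usken \cite{Huesken} obtained a result of this kind for maps constrained to be rotations by the angle $\pi$. We need no constraint.

\begin{corollary}\label{many}
Assume \eqref{moduli} and $f=M=0$. For every $k$ there are a smooth domain diffeomorphic to a ball, and a nonempty $C^1$-open set of smooth boundary data, for which every minimizer has at least $k$ hedgehog defects.
\end{corollary}

The constant $2$ in \eqref{moduli} is optimal, for all values of $a_1$.

\begin{theorem}\label{sharp}
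Assume $a_3<2a_2$, and let the stretch moduli be arbitrary.
\begin{enumerate}
\item[(a)] No minimizer has a hedgehog defect.
\item[(b)] For $f=M=0$ and all small $\rho$, the Dirichlet problem on $B_\rho$ with data $(\mathrm{id},H)$ has a classical solution.
\end{enumerate}
\end{theorem}

We now describe the proofs and their sources. Up to a null Lagrangian, $W$ equals
$$(a_1+a_2)|\dev\sym\Gamma|^2+\tfrac13(a_3-2a_2)(\tr\Gamma)^2 ,$$
and $\Gamma(H)$ is skew-symmetric. So $H$ minimizes the curvature energy when $a_3\ge2a_2$. The null Lagrangian is familiar in rotational elasticity \cite{BDV}, and its use as a calibration follows Lin \cite{Lin} and Ou \cite{Ou}. At the threshold one finds the nonlinear version of the conformal curvature energy of Neff and Jeong \cite{NJ}. Spherically symmetric solutions were studied in \cite{BO}.

A Pohozaev identity, used as in Knops and Stuart \cite{KS}, shows that any solution in Theorem \ref{main} is $H^1$-close to $H$. The main work is to show that it cannot unwind at a smaller scale. The analogous stability theorem of Hardt and Lin \cite{HL} for maps into $\Sp^2$ has minimality, a degree and a monotonicity formula at its disposal. We have none of these. We follow the excess decay scheme for integrable cones \cite{AA}, with three ingredients.
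\begin{itemize}
\item The Jacobi system along $H$ can be solved explicitly, and its spectrum changes sign exactly at $a_3=2a_2$.
\item One neutral Jacobi field does not come from a symmetry. It is excluded by a force balance, as in \cite{BCL}. A second stationarity identity shows that no excess is hidden at the defect.
\item Away from the defect we need an $\epsilon_0$-regularity theorem that does not use monotonicity. We combine the BMO approach of Evans \cite{Evans} with a weight built from a maximal function, as in \cite{BDS}. We then apply a Lipschitz domain variation that dilates a small set, in the spirit of \cite{ACP}.
\end{itemize}

\begin{remark}
{\rm 1)} We do not prove that all minimizers are regular when $a_3<2a_2$, nor that all defects are hedgehogs when $a_3>2a_2$. Both questions remain open, and we do not treat the case $a_3=2a_2$.\\
{\rm 2)} The bound on the stretch moduli enters only through Lemma \ref{phidecay}. We do not claim that the factor $8$ is optimal.
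\end{remark}

The paper is organized as follows. Section 2 contains the basic identities, and section 3 the $\epsilon_0$-regularity theorem. In section 4, we solve the Jacobi system. In section 5, we prove the excess decay and Theorem \ref{stable}. In section 6, we prove Theorem \ref{main} and Corollary \ref{many}. Theorem \ref{sharp} is proved in section 7.

\section{Stationarity identity and a null Lagrangian}

In this section we collect the identities satisfied by stationary solutions. After multiplying the energy by a constant, we may assume $a_1+a_2=1$. Constants $C,c>0$ depend on the moduli, and repeated indices are summed. We write $r=|x|$, $\omega=x/r$ and $h=x/r^2$.

Let $G$ be the matrix with rows $G_j=R^t\partial_j\phi$. To allow for scaling, we replace the stretch energy by $U(G-bI)$ with $b\in[0,1]$. The original energy has $b=1$, since $U$ is invariant under transposition. If $(\phi,R)$ is a stationary solution with data $(b,f,M)$ and $Q\in SO(3)$, then $Q^t(\phi,R)(x_0+\rho x)$ is a stationary solution with data
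\begin{equation}\label{scale}
\big(\rho b,\ \rho^2Q^tf(x_0+\rho x),\ \rho^2Q^tM(x_0+\rho x)\big).
\end{equation}
We put $d=b+\|f\|_{L^\infty}+\|M\|_{L^\infty}$.

Let $U'$ and $W'$ denote the gradients of $U$ and $W$. Define the stress and the couple stress by $\sigma_j=R\,U'(G-bI)_j$ and $m_j=R\,W'(\Gamma)_j$. Along $R\exp[s\psi]$, the derivative of $\Gamma$ is the matrix $\nabla\psi+\Gamma\times\psi$ with rows $\partial_j\psi+\Gamma_j\times\psi$. Hence weak solutions satisfy $\partial_j\sigma_j=f$ and
\begin{equation}\label{EL}
\int\langle W'(\Gamma),\nabla\psi+\Gamma\times\psi\rangle\,dx
=\int\big(\langle\partial_j\phi\times\sigma_j,R\psi\rangle-\langle M,R[\psi]\rangle\big)\,dx .
\end{equation}
Taking $\psi=R^t\chi$ with $\chi$ smooth gives the balance of angular momentum
\begin{equation}\label{angular}
\partial_j(m_j+\phi\times\sigma_j)=\widetilde M+\phi\times f,\qquad |\widetilde M|\le C|M| .
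\end{equation}
Stationarity is the identity
\begin{equation}\label{stat}
\int T_{kj}\,\partial_jX^k\,dx=\int X^k\big(\langle f,\partial_k\phi\rangle+\langle M,\partial_kR\rangle\big)\,dx,
\end{equation}
where
$$T_{kj}=\big(U(G-bI)+W(\Gamma)\big)\delta_{kj}-\langle\sigma_j,\partial_k\phi\rangle-\langle W'(\Gamma)_j,\Gamma_k\rangle .$$
By mollification, \eqref{stat} holds for Lipschitz $X$ with compact support. Note that
\begin{equation}\label{trace}
\tr T=W(\Gamma)+U(G-bI)-b\tr U'(G-bI)\ge W(\Gamma)+c|\nabla\phi|^2-Cb^2 .
\end{equation}

Minimizers are stationary, and so are classical solutions. Indeed, in exponential coordinates a classical solution solves linear elliptic systems with $C^1$ coefficients. It therefore lies in $H^2_{\rm loc}$, and $\psi_1=X^k\partial_k\phi$, $\psi_2=X^k\Gamma_k$ are admissible.

From \eqref{two} and $|\dv R|^2=2|\skw\Gamma|^2$ we obtain
\begin{equation}\label{null}
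N(\Gamma):=(\tr\Gamma)^2-|\sym\Gamma|^2+|\skw\Gamma|^2=|\dv R|^2+|\Curl R|^2-|\nabla R|^2 .
\end{equation}
The right side equals $\partial_i(R_{ki}\partial_jR_{kj}-R_{kj}\partial_jR_{ki})$, a sum of $2\times2$ minors of $\nabla R$. Thus $\int_\Omega N(\Gamma)$ depends only on the trace of $R$. Set
$$F(\Gamma)=W(\Gamma)-a_2N(\Gamma)=|\dev\sym\Gamma|^2+\kappa(\tr\Gamma)^2,\qquad \kappa=\tfrac13(a_3-2a_2),$$
and $t=2\kappa+\frac43$. Then $t>0$, and $a_3>2a_2$ is equivalent to $\kappa>0$ and to $t>\frac43$. Since $N$ is a null Lagrangian, \emph{we may replace $W$ by $F$ in \eqref{EL}, in \eqref{stat} (and then in \eqref{trace}), and when comparing maps with equal traces.} If $\kappa>0$, then
\begin{equation}\label{coercive}
c|\sym\Gamma|^2\le F(\Gamma)\le C|\sym\Gamma|^2,\qquad |\Gamma|^2\le N(\Gamma)+CF(\Gamma).
\end{equation}
A direct computation gives $\Gamma_j(H)=2e_j\times h$. In particular $\sym\Gamma(H)=0$ and $x_j\Gamma_j(H)=0$.

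\begin{lemma}\label{rigid}
Let $\Omega$ be connected, $R\in H^1_{\rm loc}(\Omega,SO(3))$ and $\sym\Gamma=0$. Then $R$ is constant, or $R=QH(\cdot-x_0)$ for some $Q\in SO(3)$ and $x_0\in\R^3$.
\end{lemma}

\begin{proof}
Write $\Gamma_j=2e_j\times v$ with $v\in L^2_{\rm loc}$. The identity $\partial_i\Gamma_j-\partial_j\Gamma_i+\Gamma_i\times\Gamma_j=0$ holds in distributions, and becomes $\partial_jv_k-\delta_{jk}\dv v=-2v_jv_k$. Taking the trace gives $\dv v=|v|^2$. So $v\in W^{1,1}_{\rm loc}$ and $\partial_jv=|v|^2e_j-2v_jv$. For $y_s=v/(|v|^2+s)$ with $s>0$, the chain rule gives
$$\partial_jy_s=\frac{|v|^2}{|v|^2+s}\,e_j-\frac{2s\,v_jv}{(|v|^2+s)^2},$$
which is bounded uniformly in $s$. As $s\to0$, $y_s$ converges locally uniformly to a map $y$ with $\nabla y=\mathbf 1_{\{v\ne0\}}I$. Since $\nabla y$ is curl free, the indicator function is constant. So either $v=0$, or $v/|v|^2=x-x_0$, that is, $v=h(\cdot-x_0)$. Finally, two maps with the same $\Gamma$ differ by a constant left factor.
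\end{proof}

\section{$\epsilon_0$-regularity of stationary solutions}

This section provides the regularity estimates that we need away from the defect. The first one holds for all positive moduli.

\begin{proposition}\label{epsreg}
There is $\epsilon_0>0$ such that, if $(\phi,R)$ is a stationary solution in $B_1$ and
$$\delta^2:=\int_{B_1}\big(|\nabla\phi|^2+|\nabla R|^2\big)\,dx+d^2\le\epsilon_0^2,$$
then $\|\nabla\phi\|_{C^{1/4}(B_{1/2})}+\|\nabla R\|_{C^{1/4}(B_{1/2})}\le C$.
\end{proposition}

The key step is the following decay estimate.

\begin{lemma}\label{decay0}
If $(\phi,R)$ is a stationary solution in $B_1$ with $0<\delta\le1$, then
$$\int_{B_\theta}\big(|\nabla\phi|^2+|\nabla R|^2\big)\,dx\le C(\theta^2+\delta^{2/3})\,\delta^2,\qquad 0<\theta\le\tfrac12 .$$
\end{lemma}

\begin{proof}
We may assume $\int_{B_1}\phi=0$. Extend $\phi$ and $R$ to $\R^3$ by reflection and cutoff, so that $\|\phi\|_{H^1}+\|\nabla R\|_{L^2}\le C\delta$ and $|R|\le C$. Put
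$$e=|\nabla\phi|^2+|\nabla R|^2,\qquad \Theta(x)=\sup_{B\ni x}\frac1{r_B}\int_Be,\qquad w=\frac{\delta}{\delta+\Theta},$$
where the supremum is over open balls $B$, of radius $r_B$.

\smallskip
\emph{Step 1: the weight.} Fix a ball $B$. For $x\in B$, the part of $e$ in $3B$ contributes at most $2\int_{3B}e(y)|x-y|^{-1}dy$ to $\Theta(x)$. The mean of this function over $B$ is at most $C\inf_B\Theta$. A ball that meets both $B$ and the complement of $3B$ has a triple containing $B$, so the rest of $e$ contributes at most $3\inf_B\Theta$. Hence $1/w$ is an $A_1$ weight, and $w$ is an $A_2$ weight, with absolute constants.

Let $\M$ and $\M^\sharp$ be the Hardy--Littlewood and sharp maximal operators. We use two facts from \cite[Chapter 7]{Duo}, whose constants depend on $w$ only through its $A_2$ constant. First, Fourier multipliers that are smooth and homogeneous of degree zero are bounded on $L^2(w)$. Second, $\|u\|_{L^2(w)}\le C\|\M^\sharp u\|_{L^2(w)}$ whenever $\M u\in L^p(w)$ for some $1\le p\le2$.

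\smallskip
\emph{Step 2: commutators.} Let $P=\nabla\Delta^{-1}\dv$ be the projection onto gradients. Let $\beta$ be a component of $\phi$ or $R$, and let $g\in L^2$ have compact support. We claim that
\begin{equation}\label{comm}
\|P(\beta g)-\beta Pg\|_{L^2(w)}\le C\delta^{1/2}\|g\|_{L^2}.
\end{equation}
We follow Str\"omberg's argument \cite{Janson}. Let $x\in B$, and let $\beta_B$ be the mean of $\beta$ over $B$. By the Sobolev--Poincar\'e inequality, the $L^6$ mean of $|\beta-\beta_B|$ over $2^kB$ is at most $C(k+1)\Theta(x)^{1/2}$. Write the commutator as
$$-(\beta-\beta_B)Pg+P\big((\beta-\beta_B)g\mathbf 1_{2B}\big)+P\big((\beta-\beta_B)g\mathbf 1_{\R^3\setminus2B}\big).$$
Estimate the first term by H\"older's inequality, and the second by the $L^{6/5}$ bound for $P$. For the third, the gradient bound on the kernel controls the oscillation over $B$, with a gain $2^{-k}$ from the shell $2^{k+1}B\setminus2^kB$. This gives
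$$\M^\sharp\big(P(\beta g)-\beta Pg\big)\le C\,\Theta^{1/2}\Big(\big(\M|g|^{3/2}\big)^{2/3}+\big(\M|Pg|^{3/2}\big)^{2/3}\Big).$$
The commutator lies in $L^2$ or in $L^{3/2}$, and $w\le1$, so the second fact applies. Since $w\Theta\le\delta$, \eqref{comm} follows.

\smallskip
\emph{Step 3: the set $\{\Theta\le\delta\}$.} Call a function \emph{controlled} if it is a sum $g_1+g_2+g_3$ with
$$\|g_1\|_{L^6}\le C\delta,\qquad\|g_2\|_{L^3}\le C\delta^2,\qquad\|g_3\|_{L^2(w)}\le C\delta^{3/2}.$$
This property is preserved by sums, by multiplication with bounded functions, and by the multipliers of Step 1. Take $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$, and let $P$ act on the index $j$.

We have $(I-P)(\eta\nabla\beta)=-(I-P)((\beta-\beta_{B_1})\nabla\eta)$, which has $L^6$ norm at most $C\delta$. By \eqref{comm}, $(I-P)(\eta G)$ and $(I-P)(\eta\Gamma)$ are controlled.

Next, $\|\dv(\eta\sigma)\|_{L^2}\le C\delta$, so $\|P(\eta\sigma)\|_{L^6}\le C\delta$. By \eqref{comm} and $\|\phi\|_{L^6}\le C\delta$, the function $P(\eta\,\phi\times\sigma)$ is controlled. By \eqref{angular}, $\dv(\eta(m+\phi\times\sigma))$ is the sum of a term with $L^2$ norm at most $C\delta$ and a term with $L^{3/2}$ norm at most $C\delta^2$. Hence $P(\eta m)$ is controlled. Using \eqref{comm} once more to remove the factor $R$, we find that $P(\eta U'(G))$ and $P(\eta W'(\Gamma))$ are controlled.

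If $S$ is a constant positive definite operator on matrices, then
$$Pg=(PSP)^{-1}\big(PSg-PS(I-P)g\big),$$
where the inverse is taken on the range of $P$ and is again a smooth multiplier. Taking $S=U'$ and $S=W'$, we conclude that $\eta G$ and $\eta\Gamma$ are controlled. Since $w\ge\frac12$ on $\{\Theta\le\delta\}$,
\begin{equation}\label{good}
\int_Ee\,dx\le C\big(|E|^{2/3}+\delta\big)\delta^2\qquad\text{for measurable }E\subset B_{3/4}\cap\{\Theta\le\delta\}.
\end{equation}

\smallskip
\emph{Step 4: the set $\{\Theta>\delta\}$.} By Vitali's lemma, this set is covered by balls whose radii sum to at most $C\delta^{-1}\int e\le C\delta$. So it lies in a product $\Pi=I_1\times I_2\times I_3$ of open sets $I_k\subset\R$ with $|I_k|\le C\delta$. Put $Y^k(x)=\int_0^{x_k}\mathbf 1_{I_k}$. Then $|Y|\le C\delta$, $|\nabla Y|\le C$, and $\nabla Y=I$ on $\Pi$. Moreover $\nabla Y=0$ a.e.\ outside $Z=\bigcup_k\{x_k\in I_k\}$, and $|Z\cap B_1|\le C\delta$.

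Use $X=\zeta Y$ in \eqref{stat}, where $0\le\zeta\in C_0^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. By \eqref{trace} and $|T|\le C(e+b^2)$,
$$\int_{\Pi\cap B_{1/2}}e\,dx\le C\int_{(Z\setminus\Pi)\cap B_{3/4}}e\,dx+C\delta^3\le C\delta^{2+2/3},$$
where the last step is \eqref{good}. Adding \eqref{good} for $E=B_\theta\setminus\Pi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{epsreg}]
By Lemma \ref{decay0} and \eqref{scale}, rescaling $B_\theta$ to $B_1$ multiplies $\delta^2$ by at most $C(\theta+\theta^{-1}\delta^{2/3})$. This is at most $\theta^{1/2}$ if first $\theta$ and then $\epsilon_0$ are chosen small. We iterate around every point of $B_{3/4}$. By Morrey's lemma, the $C^{1/4}(B_{3/4})$ seminorm of $(\phi,R)$ is at most $C\delta$.

Now $\partial_j\sigma_j=f$ is a linear elliptic system for $\phi$ with $C^{1/4}$ coefficients, so the Schauder estimate bounds $\nabla\phi$ in $C^{1/4}$. After a constant rotation, $R=\exp[\xi]$ with $\xi$ small. Then $\partial_jm_j=\widetilde M-\partial_j\phi\times\sigma_j$ is a linear system for $\xi$ with bounded right side. Its coefficients are $C^{1/4}$ and close to those of $W'$, so the Schauder estimate applies again.
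\end{proof}

The next lemma shows that $\phi$ is of lower order at small scales, even at a singular point. Its proof adapts an argument of Piccinini and Spagnolo \cite{PS}.

\begin{lemma}\label{phidecay}
Under the second condition in \eqref{moduli}, there is $\alpha\in(0,\frac12)$ such that every weak solution in $B_2$ satisfies
$$\sup_{B_s(y)\subset B_1}s^{-1-2\alpha}\int_{B_s(y)}|\nabla\phi|^2\,dx\le C\Big(\int_{B_2}|\nabla\phi|^2\,dx+d^2\Big).$$
\end{lemma}

\begin{proof}
After division by a constant, the equation for $\phi$ reads $\dv(\A(x)\nabla\phi)=\dv g_1+g_2$. Here $|g_1|+|g_2|\le Cd$, and $\A$ is symmetric with $1\le\A\le\Lambda<8$.

Let $u$ solve $\dv(\A\nabla u)=0$ in a ball. On a concentric sphere, let $\pi_T$ and $\pi_\nu$ be the projections of a matrix onto its tangential and normal parts. The ranges of $\A^{-1/2}\pi_T$ and $\A^{1/2}\pi_\nu$ are orthogonal. Projecting $\A^{1/2}\nabla u$ onto them gives
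$$|\pi_T\nabla u|^2+\Lambda^{-1}|\pi_\nu\A\nabla u|^2\le\langle\A\nabla u,\nabla u\rangle .$$
Put $J(s)=\int_{B_s}\langle\A\nabla u,\nabla u\rangle$. Integration by parts and the Poincar\'e inequality on $\partial B_s$ give, for a.e.\ $s$,
$$J(s)\le\frac s{\sqrt2}\,\|\pi_T\nabla u\|_{L^2(\partial B_s)}\|\pi_\nu\A\nabla u\|_{L^2(\partial B_s)}\le\sqrt{\Lambda/8}\;sJ'(s).$$
So $s^{-p}J(s)$ is nondecreasing, where $p=\sqrt{8/\Lambda}\in(1,3)$. Now compare $\phi$ with the solution $u$ that has the same trace on $\partial B_s(y)$. For $s'<s\le1$,
$$\int_{B_{s'}(y)}|\nabla\phi|^2\le C\Big(\frac{s'}s\Big)^p\int_{B_s(y)}|\nabla\phi|^2+Cd^2s^3 .$$
Iteration proves the lemma for any $\alpha\in(0,\frac12)$ with $1+2\alpha<p$.
\end{proof}

\section{Jacobi fields along the hedgehog}

In this section and the next two, we assume \eqref{moduli}, so that $t>\frac43$. If $R=H\exp[\xi]$ with $\xi$ small, then, locally in $\R^3\setminus\{0\}$,
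\begin{equation}\label{expand}
\Gamma(R)=\Gamma(H)+D\xi+O\big(|\xi|(|\xi|+|\nabla\xi|)\big),
\end{equation}
where $(D\xi)_j=\partial_j\xi+\Gamma_j(H)\times\xi=\partial_j\xi+2\xi_jh-2\langle h,\xi\rangle e_j$. Put $L\xi=\sym D\xi$. The rotated and translated hedgehogs give the six-dimensional space
$$\K=\{Ha-2c\times h:\ a,c\in\R^3\}\subset\ker L .$$
There are no other solutions of $L\xi=0$ on an annulus. Indeed, this equation expresses $\sym\nabla\xi$ linearly in terms of $\xi$. So $\xi$ is smooth, $\nabla^2\xi$ is a linear function of $(\xi,\nabla\xi)$, and $\xi$ is determined by the values of $\xi$ and $\skw\nabla\xi$ at one point. Korn's second inequality and Rellich's theorem now give, for annuli $A'\subset A\Subset\R^3\setminus\{0\}$ centered at $0$,
\begin{equation}\label{Korn}
\inf_{z\in\K}\|\xi-z\|_{H^1(A)}\le C\|L\xi\|_{L^2(A)},\qquad
\|\xi\|_{H^1(A)}\le C\big(\|L\xi\|_{L^2(A)}+\|\xi\|_{L^2(A')}\big).
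\end{equation}
The constants depend on the annuli, and the first inequality can be rescaled.

We call $\xi\in H^1_{\rm loc}(B_1\setminus\{0\},\R^3)$ a \emph{Jacobi field} if $\int\langle F'(L\xi),L\psi\rangle=0$ for all $\psi\in C_0^\infty(B_1\setminus\{0\},\R^3)$. The system is elliptic, so $\xi$ is smooth. We call $\xi$ \emph{balanced} if
\begin{equation}\label{balance}
\int\frac{\zeta'(r)}r\,\big\langle(L\xi)\omega,a\times\omega\big\rangle\,dx=0
\end{equation}
for all $a\in\R^3$ and all $\zeta\in C_0^\infty([0,1))$ equal to $1$ near $0$.

\begin{lemma}\label{jacobi}
Let $\gamma_0>0$ solve $\gamma_0(\gamma_0+1)=\min\{6-8/t,\,4\}$. If $\xi$ is a balanced Jacobi field with $L\xi\in L^2(B_1)$, then for $0<\theta\le\frac12$
\begin{equation}\label{lindecay}
\int_{B_\theta}|L\xi|^2\,dx\le C\theta^{1+\gamma_0}\int_{B_1}|L\xi|^2\,dx,\qquad
\int_{B_{2\theta}\setminus B_\theta}|\nabla\xi|^2\,dx\le\frac{C(\xi)}\theta .
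\end{equation}
\end{lemma}

\begin{proof}
Expand $\xi=\sum_{l\ge0}\xi_l$ in vector spherical harmonics. Since $L$ commutes with rotations, each $\xi_l$ is a Jacobi field, and the $L\xi_l$ are orthogonal on every sphere. Let $Y$ belong to an orthonormal basis of spherical harmonics of degree $l$. Put $\lambda=l(l+1)$ and $s=\log r$, and denote $d/ds$ by a prime. The part of $\xi_l$ associated with $Y$ is
$$\hat\xi=p(s)\,Y\omega+q(s)\,\nabla_{\Sp^2}Y+k(s)\,\omega\times\nabla_{\Sp^2}Y .$$
For a field $\xi_r\omega+\xi_T$ with $\xi_T$ tangential, the radial, mixed and tangential blocks of $rL\xi$ are
\begin{equation}\label{blocks}
\xi_r',\qquad\tfrac12\big(\xi_T'+\xi_T+\nabla_{\Sp^2}\xi_r\big),\qquad\sym\nabla_{\Sp^2}\xi_T-\xi_r\,\mathrm{Id}.
\end{equation}
We have $F(Z)=|Z|^2+(\frac t2-1)(\tr Z)^2$ for symmetric $Z$, and the trace-free Hessian of $Y$ has squared $L^2$ norm $\frac12\lambda(\lambda-2)$. Hence
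\begin{align*}
2r^2\int_{\Sp^2}F(L\hat\xi)={}&2p'^2+\lambda(q'+q+p)^2+\lambda(k'+k)^2+\lambda(\lambda-2)(q^2+k^2)\\
&+(\lambda q+2p)^2+(t-2)(p'-\lambda q-2p)^2 .
\end{align*}
Different $Y$ do not interact, and the energy is half the integral of this expression against $e^sds$. Its Euler--Lagrange equations are
\begin{align*}
t(p''+p')&=(\lambda+6t-8)p+(t-1)\lambda(q'+3q),\\
q''+q'&=(t\lambda-2)q+(t-1)(2p-p'),\\
k''+k'&=(\lambda-2)k,
\end{align*}
where only the first is present for $l=0$. Look for solutions proportional to $e^{\gamma s}$, and put $\mu=\gamma(\gamma+1)$. The determinant of the first two equations factors:
$$(\lambda+6t-8-t\mu)(t\lambda-2-\mu)-\lambda(t-1)^2(6-\mu)=t\,(\mu-\lambda+2)\Big(\mu-\lambda-6+\frac8t\Big).$$
So the exponents are given by
\begin{equation}\label{spectrum}
\gamma(\gamma+1)=l(l+1)-2\quad(l\ge1),\qquad\gamma(\gamma+1)=l(l+1)+6-\frac8t\quad(l\ge0).
\end{equation}
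The two right sides are distinct and nonnegative, and each gives one root $\gamma\ge0$ and one root $\gamma\le-1$. Thus $\xi_l$ is a finite sum of homogeneous fields. Since $L\xi_l\in L^2(B_1)$, the terms of degree $\gamma\le-1$ are annihilated by $L$, and so belong to $\K$.

The exponent $\gamma=0$ occurs only for $l=1$. The solutions with $p=-q$ and $k=0$ are the fields $Ha\in\K$. The part of $\xi_1$ described by $k$ has the form $(c_0+c_1/r)\times\omega$ with $c_0,c_1\in\R^3$, and it alone contributes to \eqref{balance}. By \eqref{blocks}, the integral in \eqref{balance} equals $-\frac{4\pi}3\langle a,c_0\rangle$. Hence $c_0=0$. All remaining exponents are at least $\gamma_0$.

Put $\tau=-\log r$. We have shown that $y=r^{3/2}L\xi_l$, viewed as a function of $\tau>0$ with values in $L^2(\Sp^2)$, is a combination of $e^{-\beta_1\tau}$ and $e^{-\beta_2\tau}$, where $\beta_1\ge\beta_2\ge\frac12+\gamma_0$. To obtain a bound that is uniform in $l$, expand $y$ in the functions
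$$\sqrt{2\beta_1}\,e^{-\beta_1\tau},\qquad\sqrt{2\beta_2}\,e^{-\beta_2\tau}\Big(1-2\beta_1\int_0^\tau e^{-(\beta_1-\beta_2)u}\,du\Big),$$
which are orthonormal in $L^2(0,\infty)$. The last factor has modulus at most $1+2\beta_2\tau$. Therefore
$$\int_{\tau_0}^\infty\|y\|^2d\tau\le C(\gamma_0)\,e^{-(1+\gamma_0)\tau_0}\int_0^\infty\|y\|^2d\tau .$$
Summing over $l$ gives the first inequality in \eqref{lindecay}.

For the second, note that $|\nabla\xi_1|\le C(\xi)r^{-2}$. The field $\xi-\xi_1$ is $H^1$-orthogonal to $\K$ on every annulus. So by \eqref{Korn}, its Dirichlet energy on $B_{2\theta}\setminus B_\theta$ is at most $C\int_{B_1}|L\xi|^2$.
\end{proof}

\section{Stability of hedgehog defects}

The aim of this section is an excess decay estimate near $H$, and with it the proof of Theorem \ref{stable}. We begin with a compactness lemma.

\begin{lemma}\label{compact}
Let $(\phi_n,R_n)$ be stationary solutions in a domain $\Omega$, with $\int_\Omega(F(\Gamma_n)+|\nabla\phi_n|^2)\to0$ and $d_n\to0$. Then a subsequence of $R_n$ converges in $H^1_{\rm loc}$ to a constant or to some $QH(\cdot-x_0)$. Every compact subset of $\Omega$ on which the limit is smooth is free of singular points for large $n$, and the convergence is $C^1$ there.
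\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\Omega)$. By \eqref{coercive} and the divergence form of $N$,
$$\int\chi^2|\nabla R_n|^2\le C\int|\chi||\nabla\chi||\nabla R_n|+o(1).$$
So a subsequence converges weakly in $H^1_{\rm loc}$. The limit $R$ has $\sym\Gamma=0$, and Lemma \ref{rigid} applies. By \eqref{null} and the weak continuity of minors,
$$\int\chi^2|\Gamma_n|^2=\int\chi^2N(\Gamma_n)+o(1)\to\int\chi^2N(\Gamma)=\int\chi^2|\Gamma|^2 .$$
Thus the convergence is strong. Now apply Proposition \ref{epsreg} on small balls where $R$ is smooth.
\end{proof}

For a stationary solution in $B_1$, and with $\alpha$ from Lemma \ref{phidecay}, define
\begin{gather*}
\ell=d+\sup_{B_s(y)\subset B_1}\Big(s^{-1-2\alpha}\int_{B_s(y)}|\nabla\phi|^2\,dx\Big)^{1/2},\\
\E=\int_{B_1}F(\Gamma)\,dx+\int_{A_0}|R-H|^2\,dx+\ell^{1/2},\qquad A_0=B_{1/2}\setminus B_{1/4}.
\end{gather*}
Rescaling a ball of radius $\theta$ to $B_1$ multiplies $\ell$ by at most $\theta^\alpha$.

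Let $A$ be an annulus with $A_0\subset A\Subset B_1\setminus\{0\}$. If $\E$ is small, depending on $A$, then by Lemma \ref{compact} the solution is regular in $A$, and $R=H\exp[\xi]$ with $\xi$ small in $C^1(A)$. The error in \eqref{expand} can then be absorbed in \eqref{Korn}, so that
\begin{equation}\label{close}
\|\xi\|_{H^1(A)}\le C(A)\,\E^{1/2},\qquad\|\xi\|_{L^\infty(A)}\le C(A)\,\E^{1/5}.
\end{equation}
The second bound follows from the first by interpolation with the $C^1$ bound.

\begin{lemma}\label{decay}
There are $\theta\in(0,\frac18)$ and $\epsilon_1,C_1>0$ with the following property. If a stationary solution in $B_1$ has $\E\le\epsilon_1$, then there are $y\in B_{1/2}$ and $Q\in SO(3)$ with $|y|+|Q-I|\le C_1\E^{1/2}$, such that the excess $\E'$ of $Q^t(\phi,R)(y+\theta x)$ satisfies $\E'\le\frac12\E$.
\end{lemma}

\begin{proof}
If $\E=0$, then $R=H$ by Lemma \ref{rigid}, and there is nothing to prove. We fix $\theta$ in Step 4, depending only on the moduli. Suppose that the lemma fails for this $\theta$. Then there are solutions $(\phi_n,R_n)$ with $0<\delta_n^2:=\E_n\to0$ for which the conclusion fails with $C_1=n$. Note that $\ell_n\le\delta_n^4$.

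Write $R_n=H\exp[\delta_n\eta_n]$. Then $\delta_n\eta_n\to0$ in $C^1_{\rm loc}(B_1\setminus\{0\})$. By \eqref{close}, after passing to a subsequence, $\eta_n\rightharpoonup\eta$ in $H^1_{\rm loc}(B_1\setminus\{0\})$. By \eqref{expand},
\begin{equation}\label{lin}
\delta_n^{-1}\big(\Gamma_n-\Gamma(H)\big)-D\eta_n\to0\quad\text{in }L^2_{\rm loc}(B_1\setminus\{0\}).
\end{equation}
In particular $\int_{B_1}F(L\eta)\le1$.

\smallskip
\emph{Step 1: strong convergence away from $0$.} Use \eqref{EL} with $F$ in place of $W$. Its right side is at most $C\ell_n\|\psi\|_{L^\infty}$. Moreover, $F'(\Gamma_n)$ is symmetric and depends only on $\sym\Gamma_n$. Divide by $\delta_n$ and use \eqref{lin}. For $\psi$ supported in a fixed compact subset of $B_1\setminus\{0\}$, we get
$$\Big|\int\langle F'(L\eta_n),L\psi\rangle\Big|\le o(1)\|\psi\|_{H^1}+C\delta_n^3\|\psi\|_{L^\infty}.$$
So $\eta$ is a Jacobi field. Now take $\psi=\chi^2(\eta_n-\eta)$ with a cutoff function $\chi$. This field is bounded in $H^1$, and $\|\psi\|_{L^\infty}\le C\delta_n^{-1}$. Since $\eta_n\to\eta$ in $L^2_{\rm loc}$, we obtain $\int\chi^2F(L(\eta_n-\eta))\to0$. By \eqref{Korn}, $\eta_n\to\eta$ strongly in $H^1_{\rm loc}(B_1\setminus\{0\})$.

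\smallskip
\emph{Step 2: the limit is balanced.} The maps $R_n$ are bounded in $H^1_{\rm loc}(B_1)$. So \eqref{stat}, with $F$ in place of $W$, gives for each $X\in C_0^\infty(B_1,\R^3)$
\begin{equation}\label{statn}
\int\big(F(\Gamma_n)\dv X-\langle F'(\Gamma_n)_j,(\Gamma_n)_k\rangle\,\partial_jX^k\big)\,dx=O(\delta_n^4).
\end{equation}
Here $X$ need not vanish near $0$. Take $X=\zeta(r)a$ with $\zeta$ as in \eqref{balance}, divide by $\delta_n$, and let $n\to\infty$. We have $a_k\Gamma_k(H)=2a\times\omega/r$, which is orthogonal to $\omega$, and $F'(Z)=2Z+(t-2)(\tr Z)I$ for symmetric $Z$. So the limit is \eqref{balance} for $\eta$, and Lemma \ref{jacobi} applies.

\smallskip
\emph{Step 3: no excess concentrates at $0$.} Take $X=\zeta(r)x$ in \eqref{statn}, where $\zeta\ge0$, $\zeta=1$ on $[0,s]$, $\zeta=0$ on $[2s,\infty)$, and $|\zeta'|\le C/s$. This gives
$$\int\zeta F(\Gamma_n)=-\int r\zeta'\Big(F(\Gamma_n)-\big\langle F'(\Gamma_n)\omega,\,\omega_k(\Gamma_n)_k\big\rangle\Big)+O(\delta_n^4).$$
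Since $\omega_k\Gamma_k(H)=0$, we have $\delta_n^{-1}\omega_k(\Gamma_n)_k\to\partial_r\eta$ in $L^2(B_{2s}\setminus B_s)$. By Step 1 and \eqref{lindecay}, for $s\le\frac14$,
$$\limsup_{n\to\infty}\frac1{\delta_n^2}\int_{B_s}F(\Gamma_n)\le C\int_{B_{2s}\setminus B_s}\big(|L\eta|^2+|L\eta||\nabla\eta|\big)\le C(\eta)\,s^{\gamma_0/2}.$$
Letting $s\to0$ and using Step 1 again, we conclude that
\begin{equation}\label{noconc}
\frac1{\delta_n^2}\int_{B_{2\theta}}F(\Gamma_n)\to\int_{B_{2\theta}}F(L\eta)\le C\theta^{1+\gamma_0}.
\end{equation}

\smallskip
\emph{Step 4: recentering.} By \eqref{Korn} and \eqref{lindecay}, there is $z=Ha-2c\times h\in\K$ with
$$\theta^{-3}\int_{B_\theta\setminus B_{\theta/8}}|\eta-z|^2\le C\theta^{-1}\int_{B_\theta}|L\eta|^2\le C\theta^{\gamma_0}.$$
Put $Q_n=\exp[\delta_na]$ and $y_n=\delta_nc$. Then $Q_nH(\cdot-y_n)=H+\delta_nH[z]+O(\delta_n^2)$ on this annulus. For large $n$ the annulus contains $y_n+\theta A_0$, and $B_\theta(y_n)\subset B_{2\theta}$. Together with \eqref{noconc}, this gives
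$$\limsup_{n\to\infty}\frac{\E_n'}{\E_n}\le C\theta^{\gamma_0}+\theta^{\alpha/2},$$
where $C$ depends only on the moduli. We fix $\theta$ so that the right side is less than $\frac12$. Since $|y_n|+|Q_n-I|\le n\delta_n$ for large $n$, we have reached a contradiction.
\end{proof}

\begin{proposition}\label{local}
There is $\epsilon_2>0$ such that every stationary solution in $B_1$ with $\E\le\epsilon_2$ has exactly one singular point in $B_{1/4}$. This point is a hedgehog defect.
\end{proposition}

\begin{proof}
Iterating Lemma \ref{decay} gives points $y_j$ and rotations $Q_j$, with $y_0=0$ and $Q_0=I$, such that $Q_j^t(\phi,R)(y_j+\theta^jx)$ has excess at most $2^{-j}\E$. They converge to limits $x_0$ and $Q$, and
$$\theta^{-j}|y_j-x_0|+|Q_j-Q|\le C\,2^{-j/2}\E^{1/2}.$$
Let $A=B_{3/4}\setminus\overline{B_{\theta/4}}$. If $\epsilon_2$ is small, then $|x_0|<\frac14$, and $y_j+\theta^jA$ contains the shell $\{\frac12\theta^{j+1}<|x-x_0|\le\frac12\theta^j\}$. By \eqref{close} and the discussion before it, the solution is regular in this shell, and $|R-QH(\cdot-x_0)|\le C\,2^{-j/5}$ there. The shells cover $B_{1/2}(x_0)\setminus\{x_0\}$. This proves regularity in $B_{1/4}\setminus\{x_0\}$, and the first condition of Definition \ref{defect}. The second follows from Lemma \ref{compact}, applied to the rescaled solutions as $j\to\infty$.
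\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $Q$ be the rotation in Definition \ref{defect}, and consider $Q^t(\phi_n,R_n)(x_0+sx)$ on $B_2$. By Definition \ref{defect}, \eqref{scale} and Lemma \ref{phidecay}, its excess on $B_1$ satisfies $\lim_{s\to0}\limsup_{n\to\infty}\E=0$. Fix $s$ small and apply Proposition \ref{local}.
\end{proof}

\section{Nonexistence of classical solutions}

We now turn to the Dirichlet problem. The first lemma reduces Theorem \ref{main} and Corollary \ref{many} to an energy estimate.

\begin{lemma}\label{select}
In Lemma \ref{compact}, assume in addition that $\Omega$ is bounded and smooth, and that $R_n$ is bounded in $H^1(\Omega)$. Assume also that $R_n\to H(\cdot-x_0)$ in $L^2$ on a nonempty open subset of $\partial\Omega$, where $x_0\in\Omega'\Subset\Omega$. Then for large $n$ there is exactly one singular point in $\Omega'$, and it is a hedgehog defect.
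\end{lemma}

\begin{proof}
Any limit of $R_n$ has $\Gamma_j=2e_j\times v$, where $v=0$ or $v=h(\cdot-y)$, and agrees with $H(\cdot-x_0)$ on a piece of $\partial\Omega$. Differentiating there in two tangential directions gives $v=h(\cdot-x_0)$. So the limit is $H(\cdot-x_0)$. By Lemmas \ref{compact} and \ref{phidecay}, the excess on a fixed small ball $B_s(x_0)$ tends to zero. Apply Proposition \ref{local} in $B_{s/4}(x_0)$, and Lemma \ref{compact} in the rest of $\overline{\Omega'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Classical solutions are stationary, so (a) follows from (b). Suppose that (b) fails for every choice of $\rho_0$ and $\epsilon$, and rescale the bodies to $\Omega$. We obtain solutions $(\phi_n,R_n)$ that violate the conclusion, with boundary data $(\phi_{0,n},g_n)$ and numbers $\rho_n\to0$ such that
$$b_n=\rho_n,\qquad|f_n|+|M_n|\le K\rho_n^2,\qquad|\nabla\phi_{0,n}|\le K\rho_n,\qquad g_n\to H\ \text{ in }H^1(\partial\Omega).$$
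Testing $\partial_j\sigma_j=f$ with $\phi_n-\phi_{0,n}$ gives $\|\nabla\phi_n\|_{L^2}\le C\rho_n$. Let $\hat g_n$ be the extension of $g_n$ that is homogeneous of degree zero. Then $\hat g_n\to H$ in $H^1(\Omega)$. Hence $\int_\Omega N(\Gamma_n)=\int_\Omega N(\Gamma(\hat g_n))$ is bounded, and by \eqref{coercive}
\begin{equation}\label{global}
\int_\Omega|\nabla R_n|^2\le C+C\int_\Omega F(\Gamma_n).
\end{equation}
By Lemma \ref{select}, we reach a contradiction once we show that $\int_\Omega F(\Gamma_n)\to0$.

For minimizers, comparison with $(\phi_{0,n},\hat g_n)$ gives
$$\int_\Omega F(\Gamma_n)\le\int_\Omega F(\Gamma(\hat g_n))+C\rho_n^2\to0 .$$

Now let $(\phi_n,R_n)$ be stationary and $C^1$ near $\partial\Omega$. Use \eqref{stat}, with $F$ in place of $W$, for $X=\chi x$, and let the cutoff function $\chi$ increase to $\mathbf 1_\Omega$. By \eqref{trace},
\begin{equation}\label{poho}
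\int_\Omega F(\Gamma_n)\le\int_{\partial\Omega}T_{kj}x_k\nu_j+C\rho_n^2\big(1+\|\nabla R_n\|_{L^2}\big).
\end{equation}
To estimate the boundary term, let $\Psi$ be a quadratic form on matrices with $\Psi(\nu\otimes q)\ge c|q|^2$, and let $Z=Z^0+\nu\otimes q$. Since $\langle x,\nu\rangle\ge c>0$ on $\partial\Omega$,
\begin{align*}
&\langle x,\nu\rangle\Psi(Z)-\big\langle\nu_j\Psi'(Z)_j,\,x_kZ_k\big\rangle\\
&\qquad=\langle x,\nu\rangle\big(\Psi(Z^0)-\Psi(\nu\otimes q)\big)-\big\langle\nu_j\Psi'(Z)_j,\,x_kZ^0_k\big\rangle\le C|Z^0|^2-c|q|^2 .
\end{align*}

First take $\Psi=F$ and $Z=\Gamma_n-\Gamma(H)$. Since $\sym\Gamma(H)=0$ and $x_k\Gamma_k(H)=0$, the left side is the curvature part of $T_{kj}x_k\nu_j$. Let $Z^0$ be the tangential part of $Z$. It is determined by $g_n$, and $\|Z^0\|_{L^2(\partial\Omega)}\le C\|g_n-H\|_{H^1(\partial\Omega)}$.

Next take $\Psi=U$, $Z=G_n-\rho_nI$ and $q=R_n^t\partial_\nu\phi_n$, so that $|Z^0|\le C\rho_n$. The left side differs from the stretch part of $T_{kj}x_k\nu_j$ by at most $C\rho_n|Z|$, which is absorbed by Young's inequality.

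So the boundary integral in \eqref{poho} is at most $o(1)$. Together with \eqref{global}, this gives $\int_\Omega F(\Gamma_n)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{many}]
Let $B^j=B_1(3je_1)$ for $1\le j\le k$. Since $\pi_2(SO(3))=0$, there is a map $R_*:\R^3\to SO(3)$ that equals $H(\cdot-3je_1)$ in $B^j$ and is smooth away from the centers. Join consecutive balls by thin necks to obtain smooth domains $\Omega_n\supset\bigcup B^j$, diffeomorphic to a ball. We arrange that $|\Omega_n\setminus\bigcup B^j|\to0$, and that a fixed cap of each $\partial B^j$ lies in $\partial\Omega_n$.

On the body $\frac1n\Omega_n$, consider the smooth data with $|\nabla\phi_0|<2$ for which the rescaled map $g$ has an $SO(3)$-valued extension $R^0$ with $\|R^0-R_*\|_{H^1(\Omega_n)}<\frac1n$. They form a nonempty $C^1$-open set. For each $n$, choose any such data and any minimizer, and rescale to $\Omega_n$. As above, $\|\nabla\phi_n\|_{L^2}\to0$ and $\int N(\Gamma_n)$ is bounded. Comparison with $R^0$ gives $\int F(\Gamma_n)\to0$. So Lemma \ref{select} applies in each $B^j$, and there are at least $k$ defects for large $n$. Since the choices were arbitrary, some $n$ has the required property.
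\end{proof}

\section{The case $a_3<2a_2$}

In this last section we prove Theorem \ref{sharp}. Now $\kappa<0$ and $0<t<\frac43$. Consider maps $R=\exp[\vartheta(r)\omega]$ on $B_1$ with $\vartheta(1)=\pi$, so that $R=H$ on $\partial B_1$. For a unit vector $v$ orthogonal to $\omega$,
$$\omega_j\Gamma_j=\vartheta_r\,\omega,\qquad r\,v_j\Gamma_j=(\sin\vartheta)\,v+(1-\cos\vartheta)\,v\times\omega .$$
Hence
\begin{equation}\label{radial}
F(\Gamma)=\frac23\Big(\vartheta_r-\frac{\sin\vartheta}r\Big)^2+\kappa\Big(\vartheta_r+\frac{2\sin\vartheta}r\Big)^2 .
\end{equation}
The function $\vartheta=2\arctan(r/\lambda)$ satisfies $\vartheta_r=r^{-1}\sin\vartheta=2\lambda/(\lambda^2+r^2)$. Adding $2r\arctan\lambda$ achieves $\vartheta(1)=\pi$, and changes $\vartheta_r$ and $r^{-1}\sin\vartheta$ by $O(\lambda)$. For the resulting map $R^\lambda$,
\begin{equation}\label{negative}
\int_{B_1}F(\Gamma(R^\lambda))\,dx=36\pi^2\kappa\lambda+O(\lambda^2)<0\qquad\text{for small }\lambda>0 .
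\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Suppose that a minimizer has a hedgehog defect at $x_0$, and put $(\phi_s,R_s)=Q^t(\phi,R)(x_0+sx)$. As $s\to0$, we have $R_s\to H$ in $H^1(B_1)$ and $\nabla\phi_s\to0$ in $L^2(B_1)$, and the data \eqref{scale} tend to zero. Since $H^2=I$, the map $R_sHR^\lambda$ has the same trace as $R_s$. It converges to $R^\lambda$ in $H^1(B_1)$. Minimality gives, in the limit,
$$0=\int_{B_1}F(\Gamma(H))\le\int_{B_1}F(\Gamma(R^\lambda)).$$
This contradicts \eqref{negative}.

(b) We first study a minimizer of $\int_{B_1}W$, or equivalently of $\int_{B_1}F$, among the maps $\exp[\vartheta(r)\omega]$ with $\vartheta(1)=\pi$. Integrating the mixed term in \eqref{radial} by parts, we obtain
\begin{gather*}
\int_{B_1}F(\Gamma)\,dx=2\pi\int_0^1\big(t\,r^2\vartheta_r^2+V(\vartheta)\big)\,dr,\\
V(\vartheta)=4(t-2)(1+\cos\vartheta)+4(t-1)\sin^2\vartheta .
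\end{gather*}
For $0<t<\frac43$, $V$ is a function of $\cos\vartheta$ with strictly negative derivative on $[-1,1]$. So the critical points of $V$ are the multiples of $\pi$, and $V=0$ at the odd ones.

In the variable $s=\log r$, a minimizer solves $2t(\vartheta_{ss}+\vartheta_s)=V'(\vartheta)$. Put $P=V(\vartheta)-t\vartheta_s^2$. Then $P_s=2t\vartheta_s^2$ and $(rP)_r=t\vartheta_s^2+V$. Since the energy is finite, $rP\to0$ along a sequence $r\to0$. Therefore
$$P(r)=\frac1r\int_0^r\big(t\vartheta_s^2+V\big)\,dr\ge\min V,$$
and $P(1)<0$ by \eqref{negative}. It follows that $\vartheta_s$ is bounded and belongs to $L^2(-\infty,0)$. By the equation, $\vartheta_{ss}$ and $\vartheta_{sss}$ are bounded, so $\vartheta_s,\vartheta_{ss}\to0$ as $s\to-\infty$. Thus $V'(\vartheta)\to0$, while $V(\vartheta)$ tends to a negative limit. This forces $\cos\vartheta\to1$. Since $r^2|\Gamma|^2=\vartheta_s^2+4(1-\cos\vartheta)$, every such minimizer satisfies
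\begin{equation}\label{density}
\lim_{r\to0}\frac1r\int_{B_r}|\nabla R|^2\,dx=0 .
\end{equation}

Now rescale the problem on $B_\rho$ to $B_1$, so that $b=\rho$ and the boundary data are $(\rho x,H)$. Let $(\phi_\rho,R_\rho)$ minimize the energy among pairs of the form $(y(r)\omega,\exp[\vartheta(r)\omega])$. These are the pairs fixed by the action $(\phi,R)\mapsto(Q\phi(Q^tx),QR(Q^tx)Q^t)$ of $SO(3)$, which preserves the energy. Averaging test fields over this action shows that $(\phi_\rho,R_\rho)$ is a stationary solution. It is smooth on $\overline{B_1}\setminus\{0\}$, where $(y,\vartheta)$ solves a regular system of ordinary differential equations.

Compare $(\phi_\rho,R_\rho)$ with the pair formed by $\rho x$ and a minimizer of the curvature energy. This shows that $\|\nabla\phi_\rho\|_{L^2}\le C\rho$, and that $\int W(\Gamma(R_\rho))$ exceeds the minimum by at most $C\rho^2$. Since $W$ is positive definite, every sequence $\rho\to0$ has a subsequence along which $R_\rho$ converges strongly in $H^1(B_1)$ to one of the minimizers studied above. By \eqref{density} and Proposition \ref{epsreg}, $(\phi_\rho,R_\rho)$ is then regular at $0$ for small $\rho$ in this subsequence. Hence it is a classical solution for all small $\rho$.
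\end{proof}

\end{document}
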